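\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, bm}

\addtocounter{section}{-1}

\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\ge{\geqslant}
\def\le{\leqslant}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cl}[thm]{Claim}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[The size of Heegaard Floer complexes]{The size of Heegaard Floer complexes and the fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every Heegaard Floer complex of a rational homology sphere has rank at least exponential in the presentation length of the fundamental group. For hyperbolic rational homology spheres we determine the least possible rank up to a bounded power, both from the fundamental group and from the volume and the short geodesics.
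\end{abstract}

\maketitle

\section{Introduction}

A Heegaard diagram of a closed oriented $3$-manifold $Y$ gives rise to the chain complex $\widehat{CF}$ of Peter Ozsv\'ath and Zolt\'an Szab\'o \cite{OS1, OS2}. Much of this complex can be read off from the diagram. Its generators are tuples of intersection points. Its relative grading is given by Robert Lipshitz's index formula \cite{Lip}, of which Roman Krutowski found a combinatorial proof \cite{Kru}. For nice diagrams its differential counts bigons and rectangles \cite{SW}. Any such computation starts from the list of generators, so one wants to know how short this list can be made. For a rational homology sphere $Y$ the least number of generators over all diagrams is the \emph{simultaneous trajectory number} $M(Y)$ of \cite[Section 1.2]{OS2}.

One always has $M(Y)\ge \rank \widehat{HF}(Y)\ge |H_1(Y)|$, and $Y$ is called a \emph{strong L-space} if $M(Y)=|H_1(Y)|$ \cite{LL}. Joshua Greene and Adam Levine \cite{GL} proved that only finitely many $Y$ have a given value of $M(Y)$. Francesco Lin and Michael Lipnowski \cite{LiLi} asked how Floer theory is related to the volume and the lengths of geodesics of a hyperbolic manifold. Lower bounds which are exponential in the volume are known for the determinant of an alternating knot \cite{Sto} and, with constants depending on the fiber, for the rank of $\widehat{HF}$ of mapping tori with strongly irreducible monodromy \cite{AFT}. In the opposite direction, Yi Liu \cite{Liu} built diagrams of controlled size from the thick-thin decomposition. In this paper we find the order of magnitude of $\log M(Y)$ for every hyperbolic rational homology sphere.

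\smallskip
We write $a\lesssim b$ if $a\le Cb$ for a universal constant $C$, and $a\asymp b$ if $a\lesssim b\lesssim a$. The \emph{presentation length} $\ell(G)$ of a finitely presented group $G$ is the least total length of the relators in a presentation of $G$. For a closed hyperbolic $3$-manifold $Y$ put
\[
\mathcal V(Y)=\vol(Y)+\sum_{\gamma}\log\frac{1}{\len(\gamma)},
\]
where $\gamma$ runs over the primitive closed geodesics shorter than a small universal constant $\varepsilon$ (see Subsection~\ref{tubes}). Our results are the following.

\begin{thm}\label{lower}
Every rational homology sphere $Y$ satisfies
\[
\ell(\pi_1Y)\lesssim \log M(Y).
\]
\end{thm}

\begin{thm}\label{formula}
Every hyperbolic rational homology sphere $Y$ satisfies
\[
\log M(Y)\asymp \ell(\pi_1Y)\asymp \mathcal V(Y).
\]
In particular, $\log\rank\widehat{HF}(Y)\lesssim \ell(\pi_1Y)$.
\end{thm}

For example, if a hyperbolic rational homology sphere has a diagram with $N$ generators, then all its closed geodesics have length at least $N^{-C}$. The presentation in Theorem~\ref{lower} is in general exponentially shorter than the one read off from the diagram, as one sees already for lens spaces.

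\begin{cor}\label{strong}
If $Y$ is a strong L-space, then $\log|H_1(Y)|\asymp\ell(\pi_1Y)$. If $Y$ is also hyperbolic, then $\log|H_1(Y)|\asymp\mathcal V(Y)$.
\end{cor}

This applies to the branched double cover of any non-split alternating link \cite{Gre}. We also get a quantitative form of the theorem of Greene and Levine.

\begin{cor}\label{count}
For $N\ge3$ there are at most $N^{C\log\log N}$ rational homology spheres with $M(Y)\le N$, where $C$ is universal.
\end{cor}

Our lower bounds concern the chain complex and not its homology, and we prove the converse of Theorem~\ref{lower} only for hyperbolic manifolds.

Most of the work goes into Theorem~\ref{lower}. A diagram with few generators carries weights which turn it into a short path of Riemann surfaces. The handles are attached one after another along this path, and each unit of time costs a number of relators proportional to the genus at that time. The comparison of paths in Teichm\"uller space with volume is due to Brock and to Kojima and McShane \cite{Bro, KM}, and the logarithmic cost of twisting is familiar from Rafi's distance formula \cite{Raf}. The weights come from the permanent inequality of Schrijver and Gurvits \cite{Sch, Gur}, followed by a rounding in the spirit of \cite{Sey}. The inequality $\mathcal V\lesssim\ell$ extends results of Cooper \cite{Coo} and White \cite{Whi} and uses the drilling argument of Agol and Liu \cite{AL}. The inequality $\log M\lesssim \mathcal V$ is implicit in \cite{Liu}.

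\section{Notations and preliminary results}

The letter $C$ denotes a universal constant which may change from line to line, and ``bounded'' means bounded by such a constant. We use three simple properties of $\ell$. It is subadditive under free products. For a finite connected $2$-complex, $\ell(\pi_1)$ is at most the total length of the attaching paths of the $2$-cells. Finally, a power $x^n$ in a relator can be replaced by one new generator at the cost of further relators of total length $\lesssim\log(2+|n|)$, by repeated squaring.

\subsection{Heegaard Floer theory preliminaries}

Let $(\Sigma,\bm\alpha,\bm\beta)$ be a Heegaard diagram of genus $g$ for a rational homology sphere $Y$. A \emph{generator} is a set of $g$ points of $\bm\alpha\cap\bm\beta$ with one point on each curve. Let $N$ be the number of generators. The $2g$ curves form a basis of $H_1(\Sigma;\Q)$. Hence $N\ge1$, and surgery on $\Sigma$ along any pairwise disjoint subfamily of the curves gives a connected surface.

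We mark a generator $\bm x$ and number the curves so that $x_i\in\alpha_i\cap\beta_i$. Let $D$ be the directed graph on $\{1,\dots,g\}$ with one edge $i\to j$ for each point of $\alpha_i\cap\beta_j$ which is not in $\bm x$. Generators correspond to sets of vertex-disjoint directed cycles in $D$. In particular, $D$ has at most $\log_2N$ disjoint cycles. For positive \emph{weights} $w=(w_1,\dots,w_g)$ put
\[
r_i(w)=\frac1{w_i}\sum_{i\to j}w_j,
\]
where the sum is over all edges leaving $i$.

\begin{lemma}\label{cancel}
If $r_i(w)<1$, then $Y$ has a marked diagram of genus $g-1$, with curves indexed by $k\ne i$, in which no $r_k(w)$ is larger than before.
\end{lemma}

\begin{proof}
There is no loop at $i$, so $\alpha_i\cap\beta_i=\{x_i\}$. Slide the other $\bm\alpha$ curves off $\beta_i$ over $\alpha_i$, then slide the other $\bm\beta$ curves off $\alpha_i$ over $\beta_i$, and destabilize. The intersection points of the remaining curves are the old ones together with one point of $\alpha_k\cap\beta_j$ for each path $k\to i\to j$. So in the sum defining $r_k$ each term $w_i$ is replaced by $r_iw_i$.
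\end{proof}

\subsection{Weights on Heegaard diagrams}

Let $B(s)=-s\log s+(1-s)\log(1-s)$. We use the following form, due to Gurvits, of Schrijver's inequality \cite{Sch, Gur}. If $p$ is a non-negative function on the edges of a bipartite graph whose sum at every vertex is $1$, then
\begin{equation}\label{bethe}
\log \#\{\text{perfect matchings}\}\ge\sum_eB(p_e).
\end{equation}
Multiple edges are allowed. Indeed, subdividing an edge into three edges with values $p_e,1-p_e,p_e$ changes neither side, because $B(1-s)=-B(s)$.

\begin{lemma}\label{weights}
There are weights $w$ with $\sum_{i\,:\,r_i(w)\ge1}\log(1+r_i(w))\lesssim\log N$.
\end{lemma}

\begin{proof}
If $N=1$, then $D$ has no cycles, and weights which decrease fast enough along the edges have all $r_i<1$. Let $N\ge2$. For weights $v$ put $y_i=\max(0,\log r_i(v))$ and $\Phi(v)=\sum_i y_i$. We first find $v$ with $\Phi(v)\le7\log N$.

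Consider non-negative functions $\phi$ on the edges of $D$ whose sum $\phi_i$ over the edges leaving $i$ is at most $1$ for each $i$. They form a compact convex set, on which $H(\phi)=\sum_{e\colon i\to j}\phi_e\log(\phi_i/\phi_e)$ is continuous, concave and homogeneous of degree one. By the Gibbs variational principle,
\[
\Phi(v)=\max_\phi\Big(H(\phi)+\sum_{e\colon i\to j}\phi_e(\log v_j-\log v_i)\Big).
\]
By the minimax theorem, $\inf_v\Phi(v)$ is the maximum of $H(\phi)$ over those $\phi$ which have equal inflow and outflow at every vertex. For such $\phi$ put $p_e=\phi_e/3$ for the edges of $D$ and $p_{x_i}=1-\phi_i/3$. This function on $\bm\alpha\cap\bm\beta$ has sum $1$ on every curve, so \eqref{bethe} gives
\[
\log N\ge\sum_eB(\phi_e/3)-\sum_iB(\phi_i/3).
\]
The function $B(s)+\frac12s\log s$ vanishes at $0$ and is concave on $[0,\frac13]$, hence subadditive there. Therefore the right side is at least $\frac12H(\phi/3)=\frac16H(\phi)$. So $\inf\Phi\le6\log N$, and we fix $v$ with $\Phi=\Phi(v)\le7\log N$.

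Next we choose a small set $F$ of vertices. Put $n_i=\lfloor\log_2v_i\rfloor$ and $F_1=\{i: e^{y_i}v_i\ge2^{n_i+1}\}$. If $v$ is multiplied by $2^\theta$ with $\theta$ uniform in $[0,1)$, then $i\in F_1$ with probability at most $y_i/\log2$. So we may assume $|F_1|\lesssim\Phi$. For $i\notin F_1$ we have $\sum_{i\to j}v_j<2^{n_i+1}$. Hence all edges $i\to j$ have $n_j\le n_i$, and at most one of them has $n_j=n_i$. Call such an edge \emph{level}. The cycles formed by level edges are disjoint. Let $F_2$ contain one vertex from each of them, and stop regarding the edges which leave $F_2$ as level. Let $d_i$ be the sum of $y$ over the vertices of the maximal level path starting at $i$, and let $F_3$ be the set of $i$ for which $(d_i-y_i,d_i]$ meets $\theta'+\Z$. For a suitable $\theta'$ we have $|F_3|\le\Phi$. Then $F=F_1\cup F_2\cup F_3$ satisfies $|F|\lesssim\log N$, and the sum of $y$ along any level path avoiding $F$ is less than $1$.

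For $i\notin F$ let $\lambda_i$ be the sum of $2^{n_j-n_i}$ over the edges $i\to j$ which are not level. Let $i\to i'$ be the level edge; if there is none, put $v_{i'}=0$. Then
\[
2^{n_i}\lambda_i\le e^{y_i}v_i-v_{i'}\le v_i-v_{i'}+2^{n_i+1}y_i.
\]
By telescoping, the sum of $\lambda$ along a level path avoiding $F$ is less than $4$. Put $c_i=1$ for $i\in F$ and $c_i=c_{i'}+\lambda_i/4+\eta$ for $i\notin F$, where $c_{i'}=1$ if there is no level edge. For small $\eta>0$ we have $1\le c_i<2$ for all $i$. Set $w_i=16^{n_i}c_i$.

Since $16^k\le2^k/8$ for $k\le-1$, every $i\notin F$ satisfies $\sum_{i\to j}w_j\le16^{n_i}(c_{i'}+\lambda_i/4)<w_i$. For every $i$ we have $\sum_{i\to j}w_j\le2(\sum_{i\to j}v_j)^4\le32e^{4y_i}w_i$. So the sum in the lemma is at most $|F|\log33+4\Phi$.
\end{proof}

Applying Lemma~\ref{cancel} to all $i$ with $r_i(w)<1$ we obtain the following.

\begin{cor}\label{reduced}
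$Y$ has a marked diagram of some genus $g$ and weights $w$ such that $g+\sum_{i=1}^g\log(1+r_i(w))\lesssim\log M(Y)$.
\end{cor}

\subsection{Compressions of Riemann surfaces}

The \emph{modulus} of the flat cylinder $\R/\Z\times[0,m]$ is $m$, and its \emph{middle circle} is the circle at height $m/2$. These notions carry over to any conformally equivalent annulus.

Let $X$ be a closed connected Riemann surface of genus $g(X)\ge2$ with its hyperbolic metric, and fix a small universal $\delta>0$. The \emph{collar} of a simple closed geodesic shorter than $\delta$ is the union of the equidistant circles of length at most $\delta$ around it. By the collar lemma \cite{Bus}, the collars are disjoint annuli and there are at most $3g(X)-3$ of them. Divide the metric on each collar by the length of the equidistant circle, and divide it by $\delta$ elsewhere. We call the result the \emph{cylindrical metric} and use it unless we say otherwise.

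In this metric each collar is a flat cylinder $\R/\Z\times[0,m]$, and the rest of $X$ has area $\lesssim g(X)$. The metric is non-positively curved and has bounded geometry. Its ratio to the hyperbolic metric is $\asymp1/\min(1,\mathrm{inj})$, where $\mathrm{inj}$ is the hyperbolic injectivity radius. We fix a triangulation by triangles which are uniformly bi-Lipschitz to a unit equilateral triangle, such that the circles at integer heights in the collars are subcomplexes. The annuli between consecutive such circles are called \emph{bands}.

\begin{lemma}\label{conformal}
Let $X$ and $Z$ be surfaces as above.
\begin{enumerate}
\item If $A\subset X$ is an essential annulus of sufficiently large modulus $m$, then its middle circle lies in a collar, is isotopic to the core of that collar, and has distance $\gtrsim m$ from the boundary of the collar.
\item Let $\sigma$ be a path of length $L$ in $Z$, and let $f$ be a $2$-quasiconformal embedding of the $1$-neighborhood of $\sigma$ into $X$. Then a lift of $f\circ\sigma$ to the universal cover of $X$ has diameter $\lesssim L+1$.
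\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the Schwarz lemma, the middle circle has hyperbolic length at most $\pi/m$. So it lies in the collar of the geodesic isotopic to it, and it meets only equidistant circles of hyperbolic length $\lesssim1/m$. The reciprocal of this length is a $1$-Lipschitz function of the height and equals $1/\delta$ on the boundary.

(2) Divide $\sigma$ into $\lesssim L+1$ short arcs $E$, each lying in an embedded disk $\Delta$ in the $1$-neighborhood of $\sigma$ and separated from $\partial\Delta$ by an annulus of modulus $1$. Let $\varphi$ be a conformal map of the unit disk onto $f(\Delta)$. The set $\varphi^{-1}f(E)$ is separated from the unit circle by an annulus of modulus at least $\frac12$, so it has bounded hyperbolic diameter by Gr\"otzsch's theorem. It remains to see that $\varphi$ is uniformly Lipschitz from the hyperbolic metric to the cylindrical one, and it is enough to check this at $0$. Lift $\varphi$ to a self-map $\tilde\varphi$ of the unit disk fixing $0$. By Koebe's theorem its image contains the disk of radius $|\tilde\varphi'(0)|/4$, which therefore embeds in $X$. Hence $|\tilde\varphi'(0)|\lesssim\min(1,\mathrm{inj}(\varphi(0)))$, as required.
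\end{proof}

The next definition involves a large universal constant $m_0$, which is chosen in Step~0 of the proof of Theorem~\ref{chain}.

\begin{defn}
Take disjoint annuli of modulus at least $m_0$ in $Z$ and call their middle circles \emph{necks}. Suppose that $X$ is obtained from $Z$ by cutting along the necks and capping with disks, and that the inclusion $f\colon Z\setminus\{\text{necks}\}\to X$ is $2$-quasiconformal. Then $X$ is a \emph{compression} of $Z$. Its \emph{compression body} is the cobordism from $Z$ to $X$ with one $2$-handle for each neck.
\end{defn}

The set of necks may be empty. As $X$ is connected, the necks are essential and pairwise non-isotopic.

\subsection{Short geodesics}\label{tubes}

Let $Y$ be a closed oriented hyperbolic $3$-manifold, and fix a Margulis constant. If $\varepsilon$ is small enough, then each primitive closed geodesic $\gamma$ shorter than $\varepsilon$ is the core of a Margulis tube of radius $R_\gamma\ge2$, and $R_\gamma\asymp\log(1/\len\gamma)$; see \cite{FPS}. These tubes are disjoint and each has volume $\gtrsim1$, so their number is $\lesssim\vol(Y)$.

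\begin{lemma}\label{kernel}
Suppose that all columns of an integer matrix have $\ell^1$-norm at most $3$, and that at most $k$ of them have norm $3$. Then its kernel is spanned over $\Q$ by integer vectors with entries of size at most $C^{k+1}$.
\end{lemma}

\begin{proof}
Regard the rows as vertices of a graph whose edges are the columns of norm $2$ with two non-zero entries, and choose a spanning forest. After changing the signs of some rows, each column of the forest has entries $1$ and $-1$. Integer values of the other variables extend to an element of the kernel if and only if they satisfy the equations obtained by summing the rows over each tree. The extension is then unique and integral, and its new entries are at most three times the $\ell^1$-norm of the given ones.

In the summed matrix the columns still have norm at most $3$. Apart from at most $k$ exceptional columns, each has at most one non-zero entry. The kernel is spanned by vectors of minimal support. Such a support either has at most two elements, or consists of exceptional columns and at most one further column for each row which they meet. So it has at most $4k+2$ elements. By Cramer's rule and Hadamard's inequality, it carries a non-zero integer solution with entries of size at most $3^{4k+2}$.
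\end{proof}

\begin{lemma}\label{drill}
$\mathcal V(Y)\lesssim\ell(\pi_1Y)$.
\end{lemma}

\begin{proof}
Cooper \cite{Coo} proved that $\vol(Y)\le\pi\ell(\pi_1Y)$, so it remains to bound $\sum R_\gamma$. Subdividing a presentation complex, we get a simplicial $2$-complex $K$ with $T\lesssim\ell(\pi_1Y)$ triangles and a map $f\colon K\to Y$ which is an isomorphism on $\pi_1$. Move the images of the vertices to generic points outside the tubes, and make all edges and triangles geodesic. The area of $f$ is then at most $\pi T$.

By the coarea formula, for each $\gamma$ we can choose a tube $V$ around $\gamma$ of radius in $[R_\gamma-1,R_\gamma]$, with $\partial V$ transverse to $f$, so that the lengths $\lambda_\gamma$ of the graphs $f^{-1}(\partial V)$ satisfy $\sum\lambda_\gamma\le\pi T$. Put $K_V=f^{-1}(V)$ and $\partial K_V=f^{-1}(\partial V)$. The lifts of $V$ to $\mathbb H^3$ are convex. So $K_V$ meets each triangle in convex pieces, and each piece meets each side in at most one interval. Let $k_\gamma$ be the number of pieces which meet all three sides. A triangle cannot contain two disjoint pieces of this kind, so $\sum k_\gamma\le T$.

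We claim that $f_*\colon H_2(K_V,\partial K_V;\Q)\to H_2(V,\partial V;\Q)$ is non-zero. Suppose that it vanishes. Choose coordinates $(\theta,\varphi)\colon\partial V\to S^1\times S^1$ such that $\theta$ extends to the projection of $V$ onto its core. By our assumption, the class of $\varphi\circ f$ vanishes on the kernel of $H_1(\partial K_V;\Q)\to H_1(K_V;\Q)$. So for some $n\ge1$ the map $n\varphi\circ f$ extends to $\psi\colon K_V\to S^1$. Let $E=Y\setminus\operatorname{int}V$, and let $Y'$ be obtained by attaching $E$ to a torus along the covering $(\theta,n\varphi)$. Using $(\theta\circ f,\psi)$ on $K_V$ and $f$ elsewhere, we get a map $K\to Y'$. Projecting the torus to its first factor maps $Y'$ to $E\cup_\theta S^1\simeq Y$, and the composition of the two maps is homotopic to $f$.

Since $\gamma$ is essential and $Y$ is irreducible with infinite non-cyclic fundamental group, $E$ is irreducible and has incompressible boundary. Hence $Y'$ is aspherical. The identity of $\pi_1Y$ factors through $\pi_1Y'$, so the identity of $Y$ factors through $Y'$ up to homotopy. But $H_3(Y';\Q)=0$ by the Mayer--Vietoris sequence. This contradiction proves the claim.

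The relative $2$-cells of $(K_V,\partial K_V)$ are the pieces and the relative $1$-cells are the intervals. By the claim and Lemma~\ref{kernel}, there is an integral relative $2$-cycle with coefficients of size at most $C^{k_\gamma+1}$ whose boundary maps to a non-zero multiple of the meridian of $V$. Comparing lengths on the flat torus $\partial V$ gives
\[
2\pi\sinh(R_\gamma-1)\le C^{k_\gamma+1}\lambda_\gamma .
\]
So $R_\gamma\lesssim k_\gamma+\lambda_\gamma+1$, and $\sum R_\gamma\lesssim T+\vol(Y)$.
\end{proof}

\begin{lemma}\label{upper}
$Y$ has a Heegaard diagram with at most $e^{C\mathcal V(Y)}$ generators.
\end{lemma}

\begin{proof}
Remove the tubes of radii $R_\gamma-1$. What is left has bounded geometry up to the boundary, so it has a triangulation with $\lesssim\vol(Y)$ simplices, each uniformly bi-Lipschitz to a regular one. (This goes back to J{\o}rgensen and Thurston; compare \cite{KR} and \cite[Section 7]{Liu}.) On each boundary torus the dual $1$-skeleton has length bounded by a constant times the area. So some translate of the geodesic meridian crosses it $\lesssim e^{R_\gamma}$ times. This meridian is isotopic to a simple curve near the $1$-skeleton which runs along edges $\lesssim e^{R_\gamma}$ times.

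Thicken the simplices to handles, add a $2$-handle along each meridian and a $3$-handle for each tube, and cancel all but one $0$-handle and one $3$-handle. In the resulting diagram the curve of a triangle carries at most $3$ intersection points, and the curve of a meridian carries $\lesssim e^{R_\gamma}$. The number of generators is at most the product of these numbers.
\end{proof}

\section{Main theorem}

\begin{thm}\label{chain}
Let $X_0,Z_1,X_1,\dots,Z_s,X_s$ be closed connected Riemann surfaces of genus at least $2$ such that $X_{i-1}$ and $X_i$ are compressions of $Z_i$ for all $i$. Let $W$ be the union of the $2s$ compression bodies, and let $G$ be the quotient of $\pi_1W$ by the normal closure of the images of $\pi_1X_0$ and $\pi_1X_s$. Then
\[
\ell(G)\lesssim\sum_{i=1}^sg(Z_i).
\]
\end{thm}

We first deduce the results of the introduction from this statement.

\begin{proof}[Proof of Theorem~\ref{lower}]
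Take the diagram and the weights given by Corollary~\ref{reduced}. If $g=0$, there is nothing to prove. Otherwise put
\[
L_i=\sum_j|\alpha_i\cap\beta_j|\,w_j=(1+r_i)w_i,\qquad u_i=1/L_i,\qquad P_j=\sum_i|\alpha_i\cap\beta_j|\,u_i .
\]
Then $\sum_jP_jw_j=\sum_iu_iL_i=g$, so $\sum_j\log(P_jw_j)\le0$ by concavity.

Let $S$ be the connected sum of $\Sigma$ with a surface of genus two, formed away from the curves. Thicken $\alpha_i$ to an annulus $\R/2L_i\Z\times[0,u_i]$ and $\beta_j$ to an annulus $[0,w_j]\times\R/2P_j\Z$. We do this so that the two annuli overlap in one $w_j\times u_i$ rectangle for each point of $\alpha_i\cap\beta_j$, on which their coordinates $(x,y)$ agree up to signs and translations. Choose a metric $h$ on $S$ and a symmetric tensor $0\le q\le h$ which are equal to $dx^2+dy^2$ and $dx^2$ on the annuli. The metrics $h_t=4^tq+(h-q)$ satisfy $h_t\le h_{t+1}\le4h_t$.

Define $a_i$ and $b_j$ by writing the moduli of the annuli around $\alpha_i$ and $\beta_j$ in the metric $h_t$ as
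\[
\frac{2^{-t}u_i}{2L_i}=m_0\,2^{a_i+1-t},\qquad \frac{2^tw_j}{2P_j}=m_0\,2^{t-b_j}.
\]
If $\alpha_i$ meets $\beta_j$, then $w_j\le L_i$ and $u_i\le P_j$. The product of the two moduli is then less than $1$, so $a_i<b_j$. Moreover $2^{b_i-a_i}=8m_0^2(1+r_i)^2P_iw_i$, which gives
\begin{equation}\label{time}
\sum_i(b_i-a_i+2)\lesssim g+\sum_i\log(1+r_i)\lesssim\log M(Y).
\end{equation}

For $n\in\Z$ let $A_n=\{\alpha_i:a_i\ge n\}$ and $B_n=\{\beta_j:b_j\le n\}$. The curves of $A_n\cup B_n$ are disjoint, and so are their annuli. Cut $(S,h_n)$ along the middle circles of these annuli, continue each half-annulus to a half-infinite cylinder with the same formula for the metric, and fill in the punctures. Call the resulting Riemann surface $X_n$. Define $Z_n$ from $(S,h_n)$ in the same way, using $A_n\cup B_{n-1}$. These surfaces are connected and have genus at least $2$. The annuli around the curves of $A_{n-1}\setminus A_n$ and of $B_n\setminus B_{n-1}$ have modulus at least $m_0$ in $Z_n$. Hence $X_{n-1}$ and $X_n$ are compressions of $Z_n$.

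Let $\bar X_n$ and $\bar Z_n$ be the corresponding surfaces made from $\Sigma$. View $\alpha_i$ as the belt circle of a $1$-handle of $Y$ and $\beta_j$ as the attaching circle of a $2$-handle. Since $a_i<b_j$ whenever these circles meet, we can attach the handles in the following order, as in \cite{ST}. At stage $n$ we attach the $1$-handles of $A_{n-1}\setminus A_n$ and then the $2$-handles of $B_n\setminus B_{n-1}$. The successive levels are $\bar X_{n-1},\bar Z_n,\bar X_n$. The genus of $\bar Z_n$ is the number of $i$ with $a_i<n<b_i+1$, so $\sum_ng(\bar Z_n)\lesssim\log M(Y)$ by \eqref{time}.

The level $\bar X_n$ is a sphere when $|n|$ is large. The spherical levels $\bar X_n$ cut $Y$ into pieces, and $\pi_1Y$ is the free product of the fundamental groups of these pieces. Let $Y_0$ be a piece between consecutive spherical levels $\bar X_{n'}$ and $\bar X_{n''}$. Either $Y_0=S^2\times I$, or every $\bar Z_n$ in $Y_0$ has positive genus, and then $g(Z_n)\le3g(\bar Z_n)$. The manifold $W$ of the sequence $X_{n'},\dots,X_{n''}$ is obtained from $Y_0$ by replacing a vertical tube $D^2\times I$ with the product of $I$ and a one-holed surface of genus two. The group $G$ is obtained by killing the fundamental group of this surface, so $G=\pi_1Y_0$. Applying Theorem~\ref{chain} and summing over the pieces, we get $\ell(\pi_1Y)\lesssim\sum_ng(\bar Z_n)\lesssim\log M(Y)$.
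\end{proof}

\begin{proof}[Proof of Theorem~\ref{formula}]
Lemma~\ref{drill}, Theorem~\ref{lower} and Lemma~\ref{upper} give
\[
\mathcal V(Y)\lesssim\ell(\pi_1Y)\lesssim\log M(Y)\lesssim\mathcal V(Y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{strong} and~\ref{count}]
By Hadamard's inequality, $|H_1(Y)|$ is at most the product of the lengths of the non-empty relators in any presentation. So $\log|H_1(Y)|\le\ell(\pi_1Y)$, and Corollary~\ref{strong} follows from the two theorems.

If $M(Y)\le N$, then $\pi_1Y$ has a presentation of length at most $L=C\log N$. Every generator occurs in a relator because $H_1(Y)$ is finite, so there are at most $(CL)^L$ such presentations. By Grushko's theorem $Y$ has at most $L$ prime summands. The group determines these summands, up to orientation and up to the parameters $q$ of the lens spaces $L(p,q)$ among them \cite[Section 2.1]{AFW}. This leaves at most $2^L|H_1(Y)|\le2^LN$ manifolds for each group.
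\end{proof}

We turn to the proof of the main theorem.

\begin{proof}[Proof of Theorem~\ref{chain}]
We build a $2$-complex with fundamental group $G$ from the triangulations of the surfaces. The collars may contain very many bands, so we replace their long parts by single edges and keep track of the twisting around them. Throughout, $Z$ denotes one of the $Z_i$, the surface $X$ is one of its two neighbors, and $f$ is the inclusion from the definition of a compression.

\smallskip
{\bf Step 0. Pipes in $Z_i$.}

By Lemma~\ref{conformal}(1) there is a universal integer $d$ such that the middle circle of any essential annulus of modulus at least $d/2$ lies in a collar, at distance at least $2$ from its boundary. For each collar $\R/\Z\times[0,m]$ of $Z$ with $\lfloor m\rfloor>2d$, call the cylinder $Q$ between the heights $d$ and $\lfloor m\rfloor-d$ a \emph{pipe}. Denote its modulus by $m(Q)$. Let $Z^\circ$ be the complement of the interiors of the pipes. It has $\lesssim g(Z)$ simplices.

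Again by Lemma~\ref{conformal}(1), we can choose $m_0$ so that every neck lies in a pipe, at distance at least $2$ from its boundary. A pipe contains at most one neck of $f$. By Lemma~\ref{conformal}(2), the image of each simplex of $Z^\circ$, and of each boundary circle of a pipe, lifts to a set of bounded diameter in the universal cover of $X$ (for a circle we lift it as a path).

With respect to $f$, a pipe $Q$ has one of three types.
\begin{enumerate}
\item $Q$ is \emph{cut} if it contains a neck. It then gives two components of $X\setminus f(Z^\circ)$, and both are disks.
\item $Q$ is \emph{inessential} if it is not cut and $f(Q)$ is null-homotopic. Then $f(Q)$ lies in a disk bounded by one of its boundary circles. As the curvature is non-positive, this disk lifts to a set of bounded diameter.
\item Otherwise $Q$ is \emph{essential}.
\end{enumerate}

If $Q$ is essential, then $f(Q)$ lies in the union of the bands of one collar of $X$. Indeed, the two parts of the collar of $Z$ on either side of $Q$ have images of modulus at least $d/2$. The middle circles of these images are disjoint and lie in one collar of $X$, at distance at least $2$ from its boundary. Since $X$ is not a torus, they bound only one annulus. This annulus lies in the collar and contains $f(Q)$.

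\smallskip
{\bf Step 1. Gaps in $X_i$.}

Move the image of each vertex of $Z^\circ$ to a vertex of a triangle containing it. For each pipe $Q$ choose an arc $\tau_Q$ of length $\lesssim m(Q)$ which crosses $Q$ and joins two vertices. By Step~0 there is a universal $R$ with the following property. The image of each edge of $Z^\circ$, and of $\tau_Q$ for each inessential $Q$, is homotopic relative to its endpoints to an edge path of bounded length within distance $R$ of $f(Z^\circ)$.

Let $0<i<s$. Call a band of $X_i$ \emph{free} if its distance from the images of $Z_i^\circ$ and $Z_{i+1}^\circ$ is greater than $R$. A \emph{gap} is a maximal union of consecutive free bands. Only boundedly many bands come within distance $R$ of the image of a given simplex. So the number of gaps, and the number of simplices of $X_i$ outside the gaps, are $\lesssim g(Z_i)+g(Z_{i+1})$.

In each gap $U$ choose an arc $\tau_U$ which crosses $U$, joins two vertices, and has length at most a constant times the modulus of $U$. Replace the triangulation inside $U$ by the edge $\tau_U$ and one $2$-cell. The boundary of this cell has bounded length.

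A gap of $X_i$ is an essential annulus which misses $f(Z^\circ)$ for both adjacent surfaces $Z$. So it lies in the image of exactly one pipe of $Z_i$ and of exactly one pipe of $Z_{i+1}$, and both pipes are essential with respect to the maps to $X_i$.

\smallskip
{\bf Step 2. A $2$-complex for $G$.}

The compression body between $Z$ and $X$ is homotopy equivalent to $X$ with one arc attached for each cut pipe $Q$. The ends of the arc lie in the two disks given by $Q$, and we slide them to the images of the ends of $\tau_Q$. Under this equivalence the inclusion of $Z$ becomes a map which agrees with $f$ outside the cut pipes and sends $\tau_Q$ to the arc. Thus $W$ is homotopy equivalent to the union of the double mapping cylinders of these maps.

The edges of $Z^\circ$ and the arcs $\tau_Q$ form the $1$-skeleton of a cell structure on $Z$. Therefore $G$ is the fundamental group of the following $2$-complex. Take the surfaces $X_i$ with their attached arcs, and collapse each of $X_0$ and $X_s$ to a point. For each vertex of $Z_i^\circ$ add an edge joining its two images. For each edge of $Z_i^\circ$ and each arc $\tau_Q$ add a square joining its two images.

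By Step~1, the $2$-cells of the surfaces $X_i$ and the squares of the edges of the $Z_i^\circ$ have total boundary length $\lesssim\sum g(Z_i)$. It remains to deal with the squares of the arcs $\tau_Q$.

\smallskip
{\bf Step 3. Crossing a pipe.}

Let $p(Q)$ be one plus the number of gaps and non-free bands contained in the images of $Q$, counted in those of its two neighbors $X\ne X_0,X_s$ in which $Q$ is essential. The images in $X$ of different pipes of $Z$ are disjoint, so
\begin{equation}\label{budget}
\sum_Qp(Q)\lesssim\sum_ig(Z_i).
\end{equation}
Let $c_Q$ be the boundary circle of $Q$ through the terminal point of $\tau_Q$. Both of its images are represented by edge loops of bounded length.

If $Q$ is cut or inessential with respect to $f$, or if $X$ was collapsed, then the image of $\tau_Q$ is an edge path of bounded length. In the remaining case $f(Q)$ lies in a collar of $X$. Join the images of the ends of $\tau_Q$ by an edge path $\omega$ which moves monotonically along the collar. We let it use boundedly many edges in each non-free band and the edge $\tau_U$ in each gap $U$. The gaps which it crosses are exactly those contained in $f(Q)$. Each band which it meets is contained in $f(Q)$ or meets $f(\partial Q)$, and there are boundedly many bands of the second kind. So $\omega$ has $\lesssim p(Q)$ edges. As $f(c_Q)$ generates the fundamental group of the collar, $f(\tau_Q)$ is homotopic to $\omega\cdot f(c_Q)^n$ for some integer $n$.

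The squares of the edges of $c_Q$ identify the two images of this loop, and we write $c_Q$ for either of them. Therefore the relator given by the square of $\tau_Q$ can be replaced by one of the form
\begin{equation}\label{relator}
\rho_Q\cdot c_Q^{\,n(Q)},
\end{equation}
where the word $\rho_Q$ has length $\lesssim p(Q)$ and $n(Q)\in\Z$.

\smallskip
{\bf Step 4. Untwisting.}

Form a graph whose vertices are the pipes of all the $Z_i$ and whose edges are the gaps. A gap joins the two pipes whose images contain it. For pipes in the same component of this graph the loops $c_Q$ are conjugate in $G$, up to inversion. Call a component \emph{trivial} if it contains a pipe of $Z_1$ or $Z_s$, or a pipe which is cut or inessential on one of its two sides.

In a trivial component every $c_Q$ is trivial in $G$. We add these loops as relators and delete the powers from \eqref{relator}.

Now let $\mathcal K$ be a non-trivial component. Changing an arc $\tau_U$ by a Dehn twist in $U$ gives another cell structure on the same surface with the same numbers of cells. It changes $n(Q)$ by $\pm1$ for the two pipes joined by $U$, and it changes no other exponent and no word length. Work inward from the leaves of a spanning tree of $\mathcal K$. In this way we make $n(Q)=0$ for all pipes of $\mathcal K$ except one, whose new exponent has size at most the sum of the original $|n(Q)|$ over $\mathcal K$. By repeated squaring and Claim~\ref{twist} below, this last power can be replaced by relators of total length $\lesssim\sum_{Q\in\mathcal K}p(Q)$.

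Together with Step~2 and \eqref{budget}, this gives a presentation of $G$ of length $\lesssim\sum g(Z_i)$.
\end{proof}

\begin{cl}\label{twist}
For the arcs chosen in Step 1 and every non-trivial component $\mathcal K$,
\[
\log\Big(2+\sum_{Q\in\mathcal K}|n(Q)|\Big)\lesssim\sum_{Q\in\mathcal K}p(Q).
\]
\end{cl}

\begin{proof}
Let $Q\in\mathcal K$ be a pipe of $Z_i$. It is essential on both sides. By Lemma~\ref{conformal}(2), a lift of $f(\tau_Q)$ has diameter $\lesssim m(Q)$. Hence the heights of its endpoints differ by $\lesssim m(Q)$, and the path $\omega$ of Step~3 has length $\lesssim m(Q)$ in the cylindrical metric. So $f(c_Q)^n$ moves some point of the universal cover of $X$ by $\lesssim m(Q)$. The circles of a collar are closed geodesics of length $1$ and the curvature is non-positive, so this distance is at least $|n|$. Applying this on both sides gives $|n(Q)|\lesssim m(Q)$.

Let $m'(Q)$ be the largest modulus of a pipe of $Z_{i+1}$ adjacent to $Q$ in $\mathcal K$, or $1$ if there is no such pipe. The image of $Q$ in $X_i$ has modulus at least $m(Q)/2$. It is an essential annulus in a cylinder made of $\lesssim p(Q)$ non-free bands and gaps. Each of these gaps is an essential annulus in the image of an adjacent pipe of $Z_{i+1}$, so its modulus is at most $2m'(Q)$. By monotonicity of the modulus,
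\[
m(Q)\le C\,p(Q)\,m'(Q).
\]
Iterate this inequality. The index $i$ increases each time, so the process stops and no pipe is used twice. We obtain $m(Q)\le\prod_{Q'\in\mathcal K}Cp(Q')$ for all $Q\in\mathcal K$, with $C\ge1$. The claim follows by summing over $Q$ and taking logarithms.
\end{proof}

\end{document}
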